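\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mH}{{\mathcal H}}
\DeclareMathOperator{\re}{Re}
\newcommand{\ran}{\textsf{R}}
\newcommand{\dom}{\textsf{D}}
\newcommand{\clos}[1]{\overline{#1}}
\newcommand{\dyadic}{\triangle}
\newcommand{\divv}{{\text{{\rm div}}}}
\newcommand{\ta}{{\scriptscriptstyle \parallel}}
\newcommand{\no}{{\scriptscriptstyle\perp}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qe}[1]{\int_0^\infty\|#1\|^2\,\frac{dt}t}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\title[The weighted quadratic estimate without stopping times]
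{The quadratic estimate for degenerate elliptic systems without stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quadratic estimate of Auscher, Ros\'en and Rule for the first order operators $DB$ attached to elliptic systems with $A_2$ degeneracy. Earlier proofs obtain the underlying Carleson measure estimate from a decomposition into cones and two interacting stopping times. We use instead one least squares problem on each dyadic cube. Its minimum is superadditive, and the Carleson estimate follows from a telescoping sum. The argument appears to be new also in the unweighted setting of the Kato square root problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local theory of elliptic equations whose degeneracy is governed by a Muckenhoupt weight was developed by Fabes, Kenig and Serapioni \cite{FKS}. Boundary value problems with square integrable data were taken up by Auscher, Ros\'en and Rule \cite{ARR}, for systems $\divv A\nabla u=0$ on $\R^{1+n}_+$ with coefficients of the size of a weight $w\in A_2(\R^n)$. They rewrite such a system as $\partial_tf+DBf=0$, where
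$$
D=\begin{bmatrix}0&\frac1w\divv\, w\\-\nabla&0\end{bmatrix}
$$
and $B$ is a bounded matrix function. Their representation, trace and perturbation theorems rest on the quadratic estimate
\begin{equation}\label{eq:intro}
\int_0^\infty\|tDB(I+t^2(DB)^2)^{-1}v\|_{L^2(w)}^2\,\frac{dt}t\lesssim\|v\|_{L^2(w)}^2
\end{equation}
for $t$-independent $B$, which is \cite[Theorem 3.3]{ARR}. The purpose of this article is to give a simpler proof of \eqref{eq:intro}. The statement, Theorem \ref{th:main} below, has the same generality: the weight is any $A_2$ weight, systems are allowed, and $B$ is complex, has no block structure, and is accretive only on the range of $D$.

Let us recall the existing arguments. For $w=1$, the estimate contains the Kato square root theorem \cite{AHLMcT} and was proved in \cite{AKMc,AAM}. One approximates the operator in \eqref{eq:intro} by $\gamma_tE_t$, where $E_t$ is a dyadic average and $\gamma_t$ a matrix function, and is left with a Carleson measure estimate for $\gamma_t$. On each cube $Q$ there are test functions $f$ for which $\gamma_tE_tf$ is under control. Their averages may degenerate on subcubes of $Q$, so one restricts $\gamma_t$ to a narrow cone of matrices and removes the bad subcubes by a stopping time. Cruz-Uribe and Rios \cite{CR} carried this out for weighted square roots, which correspond to block diagonal $B$.

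For general $B$ and $w$, the operator $E_t$ averages some components against $dw$ and the others against $dx$, and $\gamma_t$ couples the two. In \cite{ARR}, this is overcome by a corona decomposition for $\ln w$, a second stopping time, two compactness arguments and a joint choice of several small parameters. The simplest treatment known to us is that of Ros\'en \cite{R}, who found an easier stopping time for the weight and extended the result to matrix weights. It still requires a decomposition into cones and parallel stopping times for the weight and the test functions. Among later works, \cite{AMR} reduces the estimate on manifolds to \eqref{eq:intro}, and \cite{BR} treats cylinders with the cones of \cite{R}.

We avoid all of these constructions by never asking a test function to be non-degenerate below its own cube. Suppose for a moment that $w=1$. Let $E_R$ be the average on a dyadic cube $R$, and let the matrix $\Gamma_R$ record $\gamma_t$ on the Whitney box above $R$. For each cube $Q$ and vector $z$, we minimise
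$$
\int_Q|f-z|^2\,dx+\sum_{R\subseteq Q}|\Gamma_RE_Rf|^2
$$
over $f$, and call $M_Qz$ the average of the minimiser on $Q$. The minimiser is a competitor on each child of $Q$. Hence the minimum for $Q$ exceeds the sum of the minima for its children by at least $|\Gamma_QM_Qz|^2$, and these differences telescope. The test functions serve only to show, by the Cauchy--Schwarz inequality, that $M_Q$ has a bounded inverse. For a general weight, it is enough to divide the tangential part of $z$ by $w$ and to apply Carleson's embedding once at the end. This is Proposition \ref{prop:Tb}. Its one page proof takes the place of Section 2.2 and most of Sections 3.5--3.7 of \cite{ARR}.

The idea of comparing minimal energies on a cube and its subcubes is borrowed from homogenization, see Dal Maso and Modica \cite{DM} and Armstrong and Smart \cite{AS}, and the telescoping is in the spirit of Bellman function proofs \cite{NT}. We are not aware of an earlier use of these minimisers in a local $Tb$ theorem. The rest of the proof follows the scheme of \cite{AHLMcT,AKMc,AAM}. From \cite{ARR} we take the mixed average $E_t$ and the use of different spectral decompositions for normal and tangential parts. We arrange this part as a single Schur estimate, so that neither Riesz transforms nor interpolation with change of measure are needed.

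We quote four classical facts, none of which involves $B$: the $A_\infty$ property, the dyadic Carleson embedding, and the weighted Littlewood--Paley and Poincar\'e inequalities. They are stated in Section \ref{sec:prelim}, and the theorem is proved in Section \ref{sec:QE}. No result of \cite{ARR} and no case of the Kato estimate is assumed.

\section{Preliminaries on weights}\label{sec:prelim}

In this section, implicit constants depend only on $n$ and on the $A_2$ constant of the weight, unless otherwise stated. Inequalities for scalar functions are applied componentwise to vector-valued ones.

\subsection{Muckenhoupt weights}

Throughout, $w$ is a weight on $\R^n$ and $\sigma=w^{-1}$. Both are also viewed as measures. Cubes have sides parallel to the axes, $\ell(Q)$ is the sidelength of $Q$, and $kQ$ is the concentric cube with sidelength $k\ell(Q)$. We assume $w\in A_2$ and denote by $[w]$ the best constant in
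\begin{equation}\label{eq:A2}
|Q|^2\le w(Q)\sigma(Q)\le[w]\,|Q|^2,
\end{equation}
the first inequality being that of Cauchy--Schwarz. In particular, $L^2(w)\subseteq L^1_{\rm loc}(dx)$. Since $\sigma(kQ)\ge\sigma(Q)$ for $k\ge1$, \eqref{eq:A2} gives
\begin{equation}\label{eq:doubling}
w(kQ)\le[w]\,k^{2n}w(Q).
\end{equation}
The $A_\infty$ property \cite[Chapter IV]{GCRF} of $w$ and $\sigma$ provides $\delta\in(0,1/4]$, depending only on $n$ and $[w]$, such that
\begin{equation}\label{eq:Ainfty}
\frac{w(G)}{w(Q)}+\frac{\sigma(G)}{\sigma(Q)}\lesssim\Big(\frac{|G|}{|Q|}\Big)^{4\delta}
\end{equation}
whenever $G$ is a measurable subset of a cube $Q$. Letting $Q$ grow, we see that $w(\R^n)=\infty$.

\subsection{Carleson sequences}

Let $\dyadic$ be the set of half-open dyadic cubes, and $\dyadic_t$ the set of those with $\ell(Q)/2<t\le\ell(Q)$. Sums over cubes always run over dyadic ones. For $\mu=w$ or $\sigma$, write
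$$
\av f^\mu_R=\frac1{\mu(R)}\int_Rf\,d\mu,\qquad \mu_R=\frac{\mu(R)}{|R|}.
$$
A sequence $(c_R)_{R\in\dyadic}$ of non-negative numbers is \emph{$\mu$-Carleson with constant $C$} if $\sum_{R\subseteq Q}c_R\le C\mu(Q)$ for all $Q\in\dyadic$. For such a sequence, the dyadic Carleson embedding theorem (see for instance \cite{NTV}) states that
\begin{equation}\label{eq:embedding}
\sum_Rc_R|\av f^\mu_R|^2\le4C\int_{\R^n}|f|^2\,d\mu,\qquad f\in L^2(\mu).
\end{equation}
We pass from one weight to the other by a variant of a lemma of Beznosova \cite{Bez}.

\begin{lem}\label{lem:transfer}
If $(c_R)$ is $\sigma$-Carleson with constant $C$, then $(w_R^2c_R)$ is $w$-Carleson with constant $4[w]^2C$. The same holds with $w$ and $\sigma$ interchanged.
\end{lem}

\begin{proof}
For $R\subseteq Q$ we have $w_R\le[w]\,|R|/\sigma(R)=[w]\av{w1_Q}^\sigma_R$. Apply \eqref{eq:embedding} to $w1_Q$ and note that $\int_Qw^2\,d\sigma=w(Q)$. The second claim follows since \eqref{eq:A2} is symmetric.
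\end{proof}

\subsection{The weighted Littlewood--Paley inequality}

Let $\psi\in C_0^\infty(\R^n)$ have integral zero and set $\psi_s(x)=s^{-n}\psi(x/s)$. Then
\begin{equation}\label{eq:LP}
\int_0^\infty\|\psi_s\star f\|_{L^2(w)}^2\,\frac{ds}s\lesssim\|f\|_{L^2(w)}^2,\qquad f\in L^2(w),
\end{equation}
with a constant that also depends on $\psi$. See \cite[Chapter V]{GCRF}, or \cite{L} for the sharp dependence on $[w]$.

\subsection{Weighted Sobolev spaces}

The space $H^1(w)$ is the closure of $C_0^\infty(\R^n)$ for the norm $(\int(|f|^2+|\nabla f|^2)\,dw)^{1/2}$, gradients being taken in the sense of distributions. Its elements satisfy the Poincar\'e inequality \cite[Theorem 1.5]{FKS}
\begin{equation}\label{eq:Poincare}
\int_Q|f-\av f^w_Q|^2\,dw\lesssim\ell(Q)^2\int_Q|\nabla f|^2\,dw
\end{equation}
on every cube $Q$. With domain $H^1(w)$, the gradient is a closed and densely defined operator on $L^2(w)$. It is injective because $w(\R^n)=\infty$. We set $\divv_w=-\nabla^*$, so that $w\,\divv_wf=\divv(wf)$ as distributions. Then $\divv_w$ has dense range, and $L=\nabla^*\nabla$ is non-negative, self-adjoint and injective, with $\|L^{1/2}f\|_{L^2(w)}=\|\nabla f\|_{L^2(w)}$ on $\dom(L^{1/2})=H^1(w)$.

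\section{The quadratic estimate}\label{sec:QE}

\subsection{Resolvents of $DB$}

Let $D$ be a self-adjoint operator on a Hilbert space $\mH$, with domain $\dom(D)$ and range $\ran(D)$, and put $\mH^0=\clos{\ran(D)}$. Let $B$ be a bounded operator on $\mH$ such that, for some $\kappa>0$,
\begin{equation}\label{eq:accretive}
\re(Bv,v)\ge\kappa\|v\|^2,\qquad v\in\mH^0.
\end{equation}
For real $t$, set $R_t^B=(I+itDB)^{-1}$ and
$$
P_t^B=\tfrac12(R_{-t}^B+R_t^B)=(I+t^2(DB)^2)^{-1},\qquad
Q_t^B=\tfrac1{2i}(R_{-t}^B-R_t^B)=tDBP_t^B.
$$
The following facts are standard, and we recall their proof. The constants depend only on $\kappa$ and $\|B\|$.

\begin{lem}\label{lem:resolvent}
The operators $R_t^B$, $P_t^B$ and $Q_t^B$ exist and are uniformly bounded on $\mH$. For each $v\in\mH$ there is $v^0\in\mH^0$ with $DB(v-v^0)=0$ and $\|v^0\|\lesssim\|v\|$. For $t>0$, $f\in\dom(DB)$ and $u\in\dom(D)$,
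\begin{equation}\label{eq:Qbounds}
\|Q_t^Bf\|\lesssim t\|DBf\|,\qquad\|Q_t^BDu\|\lesssim t^{-1}\|u\|.
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\mH^0$, so that $D=D\Pi$. By \eqref{eq:accretive}, $B_0=\Pi B|_{\mH^0}$ is invertible on $\mH^0$, and $\re(B_0^{-1}v,v)\ge\kappa\|B\|^{-2}\|v\|^2$ there. Take $v^0=B_0^{-1}\Pi Bv$. On $\mH^0$ we have $I+itDB=(B_0^{-1}+itD)B_0$. The first factor and its adjoint are bounded below by $\kappa\|B\|^{-2}$, so $R_t^B$ exists on $\mH^0$ with a uniform bound. On $\mH$, the inverse is $R_t^Bv=R_t^Bv^0+v-v^0$. Finally, $Q_t^Bf=tP_t^BDBf$, while $Du=DBB_0^{-1}\Pi u$ gives $tQ_t^BDu=(I-P_t^B)B_0^{-1}\Pi u$.
\end{proof}

\subsection{The main theorem}

Fix $m\ge1$ and let $N=m(1+n)$. A vector $z\in\C^N$ has a normal part $z_\no\in\C^m$ and a tangential part $z_\ta\in\C^{mn}$, which we regard as an $m\times n$ matrix. From now on, $\mH=L^2(w;\C^N)$, the symbol $\|\cdot\|$ is the $L^2(w)$ norm, $(\cdot,\cdot)$ is the inner product of $\C^N$, and
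$$
D=\begin{bmatrix}0&\divv_w\\-\nabla&0\end{bmatrix},\qquad
\dom(D)=\col{\dom(\nabla)}{\dom(\divv_w)},
$$
with $\nabla$ and $\divv_w$ acting on each of the $m$ components. This operator is self-adjoint, and the functions
\begin{equation}\label{eq:dense}
v=\col h{\nabla g},\qquad h\in L^2(w;\C^m),\quad g\in C_0^\infty(\R^n;\C^m),
\end{equation}
form a dense subspace of $\mH^0$.

\begin{thm}\label{th:main}
Let $w\in A_2(\R^n)$, and let $B$ be multiplication by a bounded measurable $N\times N$ matrix function satisfying \eqref{eq:accretive}. Then
$$
\qe{Q_t^Bv}\lesssim\|v\|^2,\qquad v\in\mH,
$$
with a constant depending only on $n$, $m$, $[w]$, $\kappa$ and $\|B\|_\infty$.
\end{thm}

All implicit constants below have this dependence. We shall use the product rule in the following form. Let $\eta$ be a smooth real function with $\eta$ and $\nabla\eta$ bounded. Multiplication by $\eta$ preserves $H^1(w)$, hence $\dom(\divv_w)$ by duality, and for $u\in\dom(D)$,
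\begin{equation}\label{eq:comm}
[D,\eta]u=D(\eta u)-\eta Du=\col{u_\ta\nabla\eta}{-u_\no\otimes\nabla\eta},\qquad|[D,\eta]u|\le|\nabla\eta||u|.
\end{equation}

\subsection{Reduction to a Carleson estimate}

As in \cite{ARR}, we use the averages
$$
E_Qf=\col{w(Q)^{-1}\int_Qf_\no\,dw}{|Q|^{-1}\int_Qf_\ta\,dx},\qquad E_tf=\sum_{Q\in\dyadic_t}1_QE_Qf.
$$
They preserve constants. For $G\subseteq Q$, the Cauchy--Schwarz inequality, \eqref{eq:A2} and \eqref{eq:Ainfty} give
\begin{equation}\label{eq:EQ}
w(Q)|E_Q(1_Gf)|^2\le\Big(\frac{w(G)}{w(Q)}+[w]\frac{\sigma(G)}{\sigma(Q)}\Big)\|1_Qf\|^2
\lesssim\Big(\frac{|G|}{|Q|}\Big)^{4\delta}\|1_Qf\|^2.
\end{equation}

\begin{lem}[Off-diagonal decay]\label{lem:decay}
For $t>0$, the operator $Q_t^B$ extends linearly to sums $f$ of an element of $\mH$ and a constant. There is $\alpha\gtrsim1$ such that, for all such $f$ and all $Q\in\dyadic_t$,
\begin{equation}\label{eq:decay}
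\int_Q|Q_t^Bf|^2\,dw\lesssim\sum_{k=1}^\infty e^{-\alpha k}\int_{kQ}|f|^2\,dw.
\end{equation}
\end{lem}

\begin{proof}
We use the familiar conjugation by an exponential. Let $x_Q$ be the centre of $Q$, let $0<\alpha\le1$, and put
$$
\rho(x)=\exp\Big(-\alpha\sqrt{1+|x-x_Q|^2/\ell(Q)^2}\,\Big),
$$
so that $t|\nabla\rho|\le\alpha\rho$. For $f\in\mH$ and $u=R_{\pm t}^Bf$, we have $(I\pm itDB)(\rho u)=\rho f\pm it[D,\rho]Bu$. Lemma \ref{lem:resolvent} and \eqref{eq:comm} give $\|\rho u\|\le C\|\rho f\|+C\alpha\|\rho u\|$, with $C\ge1$ independent of $\alpha$. Choosing $\alpha=1/(2C)$, we obtain $\|\rho\,Q_t^Bf\|\lesssim\|\rho f\|$.

Thus $Q_t^B$ extends by density to the space of those $f$ with $\|\rho f\|<\infty$. Another cube of $\dyadic_t$ gives an equivalent norm, hence the same extension. Now $1_Q\lesssim\rho^2\lesssim\sum_{k\ge1}e^{-\alpha k}1_{kQ}$. This proves \eqref{eq:decay} and, by \eqref{eq:doubling}, shows that the space contains the constants.
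\end{proof}

\begin{defn}
The \emph{principal part} of $Q_t^B$ is the matrix function $\gamma_t$ given by $\gamma_t(x)z=(Q_t^Bz)(x)$ for constant $z\in\C^N$. For $R\in\dyadic$, we let $\Gamma_R$ be the positive semi-definite $N\times N$ matrix such that
$$
|\Gamma_Rz|^2=\int_{\ell(R)/2}^{\ell(R)}\int_R|\gamma_t(x)z|^2\,\frac{dw(x)\,dt}t,\qquad z\in\C^N,
$$
and we write $|\Gamma_R|$ for its operator norm.
\end{defn}

By \eqref{eq:decay} and \eqref{eq:doubling}, $\int_Q|\gamma_tz|^2\,dw\lesssim w(Q)|z|^2$ for $Q\in\dyadic_t$. Together with \eqref{eq:EQ} for $G=Q$, this yields
\begin{equation}\label{eq:gammaE}
\|\gamma_tE_tf\|^2\lesssim\sum_{Q\in\dyadic_t}w(Q)|E_Qf|^2\lesssim\|f\|^2.
\end{equation}
The operators $\Theta_t=Q_t^B-\gamma_tE_t$ are therefore uniformly bounded on $\mH$. The theorem is a consequence of the next two propositions.

\begin{prop}\label{prop:ppa}
For all $v\in\mH^0$, we have $\displaystyle\qe{\Theta_tv}\lesssim\|v\|^2$.
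\end{prop}

\begin{prop}\label{prop:Carleson}
For all $Q\in\dyadic$, we have $\sum_{R\subseteq Q}|\Gamma_R|^2\lesssim w(Q)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming these propositions]
As $Q_t^Bv=Q_t^Bv^0$ with $v^0$ from Lemma \ref{lem:resolvent}, we may assume $v\in\mH^0$. By Proposition \ref{prop:ppa}, it remains to estimate
$$
\qe{\gamma_tE_tv}=\sum_R|\Gamma_RE_Rv|^2
\le\sum_R|\Gamma_R|^2\Big(|\av{v_\no}^w_R|^2+\sigma_R^2|\av{wv_\ta}^\sigma_R|^2\Big).
$$
The sequence $(|\Gamma_R|^2)$ is $w$-Carleson by Proposition \ref{prop:Carleson}, so $(\sigma_R^2|\Gamma_R|^2)$ is $\sigma$-Carleson by Lemma \ref{lem:transfer}. By \eqref{eq:embedding}, the last sum is at most a constant times $\int|v_\no|^2\,dw+\int|wv_\ta|^2\,d\sigma=\|v\|^2$.
\end{proof}

\subsection{Proof of the principal part approximation}

The first lemma is the weighted form of a cut-off argument from \cite{AHLMcT,AKMc}; compare \cite[Section 3.4]{ARR}.

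\begin{lem}\label{lem:mean}
If $u\in\dom(D)$, $Q\in\dyadic$ and $0<s\le\ell(Q)$, then
$$
w(Q)|E_QDu|^2\lesssim\Big(\frac s{\ell(Q)}\Big)^{2\delta}\int_Q\big(|Du|^2+s^{-2}|u|^2\big)\,dw.
$$
\end{lem}

\begin{proof}
Let $\varepsilon=(s/\ell(Q))^{1/2}$. Take a smooth $\eta$ with values in $[0,1]$ and compact support in the interior of $Q$, such that $G=\{x\in Q:\eta(x)\ne1\}$ has measure $|G|\lesssim\varepsilon|Q|$ and $|\nabla\eta|\lesssim(\varepsilon\ell(Q))^{-1}=\varepsilon/s$. The integrable functions $\divv(w\eta u_\ta)$ and $\nabla(\eta u_\no)$ have Lebesgue integral zero over $Q$, which means that $E_QD(\eta u)=0$. Hence
$$
E_QDu=E_Q\big(1_G(1-\eta)Du\big)-E_Q\big([D,\eta]u\big).
$$
By \eqref{eq:EQ} and \eqref{eq:comm}, $w(Q)|E_QDu|^2\lesssim\varepsilon^{4\delta}\|1_QDu\|^2+\varepsilon^2s^{-2}\|1_Qu\|^2$, and $\varepsilon^2\le\varepsilon^{4\delta}$.
\end{proof}

\begin{lem}\label{lem:Theta}
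For $f\in H^1(w;\C^N)$, $u\in\dom(D)$ and $0<s\le t$,
$$
\|\Theta_tf\|\lesssim t\|\nabla f\|,\qquad
\|\Theta_tDu\|\lesssim(s/t)^\delta\big(\|Du\|+s^{-1}\|u\|\big).
$$
\end{lem}

\begin{proof}
Let $Q\in\dyadic_t$, $k\ge1$ and $c=\av f^w_{kQ}$. Writing $f-E_Qf=(f-c)-E_Q(f-c)$ and using \eqref{eq:EQ}, \eqref{eq:doubling} and \eqref{eq:Poincare}, we find
$$
\int_{kQ}|f-E_Qf|^2\,dw\lesssim\frac{w(kQ)}{w(Q)}\int_{kQ}|f-c|^2\,dw\lesssim k^{2n+2}t^2\int_{kQ}|\nabla f|^2\,dw.
$$
On $Q$ we have $\Theta_tf=Q_t^B(f-E_Qf)$. Since $\sum_{Q\in\dyadic_t}1_{kQ}\lesssim k^n$, summing \eqref{eq:decay} over $Q$ gives
$$
\|\Theta_tf\|^2\lesssim\sum_{k\ge1}e^{-\alpha k}k^{3n+2}t^2\|\nabla f\|^2\lesssim t^2\|\nabla f\|^2.
$$
For the second inequality, bound $Q_t^BDu$ by \eqref{eq:Qbounds}, and bound $\gamma_tE_tDu$ by \eqref{eq:gammaE} and Lemma \ref{lem:mean}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ppa}]
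By density and Fatou's lemma, we may take $v$ as in \eqref{eq:dense}. We split $v$ into pieces to which both estimates of Lemma \ref{lem:Theta} apply.

For the normal part, let $h_s=1_{[1,e]}(sL^{1/2})h$. As $L$ is injective, the spectral theorem gives
\begin{gather*}
\int_0^\infty h_s\,\frac{ds}s=h,\qquad\int_0^\infty\|h_s\|^2\,\frac{ds}s=\|h\|^2,\\
s^{-1}\|\nabla L^{-1}h_s\|+s\|\nabla h_s\|\le(1+e)\|h_s\|.
\end{gather*}

For the tangential part, fix an even $\varphi\in C_0^\infty(\R^n)$ with integral one. Set $\psi^j(x)=x_j\varphi(x)$ and $\psi=\sum_j\partial_j\psi^j$. The functions $\psi^j$, $\psi$ and $\partial_j\psi$ have integral zero, and
\begin{equation}\label{eq:kernels}
s^{-1}\psi_s\star g=\sum_j(\psi^j)_s\star\partial_jg,\qquad
s\,\partial_j(\psi_s\star\nabla g)=(\partial_j\psi)_s\star\nabla g.
\end{equation}
Moreover $\psi_s=-s\,\partial_s\varphi_s$, so that $\int_\varepsilon^r\psi_s\star\nabla g\,\frac{ds}s=\varphi_\varepsilon\star\nabla g-\varphi_r\star\nabla g$. This tends to $\nabla g$ in $L^2(w)$ as $\varepsilon\to0$ and $r\to\infty$. Indeed, the first term converges uniformly, with supports in a fixed compact set. The second equals $(\nabla\varphi_r)\star g$, so it is $O(r^{-n-1})$ and supported where $|x|=O(r)$. By \eqref{eq:doubling}, its norm is $O(r^{-1})$.

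Now put
$$
u_s=-\col{\psi_s\star g}{\nabla L^{-1}h_s},\qquad v_s=Du_s=\col{h_s}{\psi_s\star\nabla g},
$$
and $a(s)=s^{-1}\|u_s\|+\|v_s\|+s\|\nabla v_s\|$. Then $v=\int_0^\infty v_s\,\frac{ds}s$, as an improper integral in $\mH$. The bounds for $h_s$, together with \eqref{eq:kernels} and \eqref{eq:LP}, give $\int_0^\infty a(s)^2\,\frac{ds}s\lesssim\|v\|^2$. Applying the first estimate of Lemma \ref{lem:Theta} for $s>t$ and the second for $s\le t$, we get
$$
\|\Theta_tv\|\lesssim\int_0^\infty\min(s/t,t/s)^\delta\,a(s)\,\frac{ds}s.
$$
Young's convolution inequality on the multiplicative group $(0,\infty)$ finishes the proof.
\end{proof}

\subsection{A least squares argument for test functions}

We come to the new step, a local $Tb$ theorem with the testing hypotheses of \cite{R}. It does not involve $D$ or $B$, and the matrices $\Gamma_R$ may be arbitrary. For $Q\in\dyadic$ and $f\in L^2(Q,w;\C^N)$, set
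$$
J_Q(f)=\int_Q|f|^2\,dw+\sum_{R\subseteq Q}|\Gamma_RE_Rf|^2.
$$

\begin{prop}\label{prop:Tb}
Assume that there is $K<\infty$ such that, for each $Q\in\dyadic$ and each unit vector $\xi\in\C^N$, some $f\in L^2(Q,w;\C^N)$ satisfies
\begin{equation}\label{eq:testing}
|(E_Qf,\xi)|\ge1,\qquad J_Q(f)\le Kw(Q).
\end{equation}
Then $(|\Gamma_R|^2)$ is $w$-Carleson with constant $4N[w]^2K^2$.
\end{prop}

\begin{proof}
Replacing some of the $\Gamma_R$ by zero preserves \eqref{eq:testing}, so we may assume that only finitely many are non-zero. By \eqref{eq:EQ}, $J_Q^{1/2}$ is then an equivalent Hilbert norm on $L^2(Q,w;\C^N)$. Let $J_Q(\cdot,\cdot)$ be its inner product. For $z\in\C^N$, put
$$
\hat z(x)=\col{z_\no}{w(x)^{-1}z_\ta},\qquad S_Qz=\col{z_\no}{w_Q^{-1}z_\ta}.
$$
The function $\hat z$ belongs to $L^2(Q,w;\C^N)$ because $\sigma(Q)<\infty$. By the Riesz representation theorem, there is a unique $b_Q^z$, linear in $z$, such that
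\begin{equation}\label{eq:Riesz}
J_Q(f,b_Q^z)=\int_Q(f,\hat z)\,dw=w(Q)\,(E_Qf,S_Qz)
\end{equation}
for all $f\in L^2(Q,w;\C^N)$. It minimises
$$
\Phi_Q^z(f)=\int_Q|f-\hat z|^2\,dw+\sum_{R\subseteq Q}|\Gamma_RE_Rf|^2,
$$
since $\Phi_Q^z(f)-J_Q(f-b_Q^z)$ does not depend on $f$. Define the matrix $M_Q$ by $M_Qz=E_Qb_Q^z$.

\smallskip
\emph{The minima telescope.} With $Q'$ running over the children of $Q$,
$$
\Phi_Q^z(b_Q^z)=|\Gamma_QM_Qz|^2+\sum_{Q'}\Phi_{Q'}^z(b_Q^z|_{Q'})
\ge|\Gamma_QM_Qz|^2+\sum_{Q'}\Phi_{Q'}^z(b_{Q'}^z).
$$
All terms are non-negative, so iteration gives
\begin{equation}\label{eq:telescope}
\sum_{R\subseteq Q}|\Gamma_RM_Rz|^2\le\Phi_Q^z(b_Q^z)\le\Phi_Q^z(0)=w(Q)|z_\no|^2+\sigma(Q)|z_\ta|^2.
\end{equation}

\smallskip
\emph{The matrices $M_Q$ do not degenerate.} Let $z\ne0$, and take $f$ as in \eqref{eq:testing} with $\xi=S_Qz/|S_Qz|$. Using \eqref{eq:Riesz} for $f$, the Cauchy--Schwarz inequality, and \eqref{eq:Riesz} for $b_Q^z$, we get
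$$
w(Q)^2|S_Qz|^2\le|J_Q(f,b_Q^z)|^2\le J_Q(f)\,J_Q(b_Q^z)\le Kw(Q)^2|M_Qz||S_Qz|.
$$
Thus $|S_Qz|\le K|M_Qz|$. Hence $M_Q$ is invertible and $|S_QM_Q^{-1}|\le K$.

\smallskip
\emph{Summing over a basis.} Let $e_1,\dots,e_N$ be the standard basis of $\C^N$, whose first $m$ vectors are normal, and set
$$
p_R=\sum_{i\le m}|\Gamma_RM_Re_i|^2,\qquad q_R=\sum_{i>m}|\Gamma_RM_Re_i|^2.
$$
Write $\Gamma_R=(\Gamma_RM_RS_R^{-1})(S_RM_R^{-1})$ and bound the first factor by its Hilbert--Schmidt norm. This gives
$$
|\Gamma_R|^2\le K^2(p_R+w_R^2q_R).
$$
By \eqref{eq:telescope}, $(p_R)$ is $w$-Carleson with constant $m$, and $(q_R)$ is $\sigma$-Carleson with constant $mn$. By Lemma \ref{lem:transfer}, $(w_R^2q_R)$ is $w$-Carleson with constant $4mn[w]^2$. As $m+4mn[w]^2\le4N[w]^2$, the proof is complete.
\end{proof}

\subsection{End of the proof of the Carleson estimate}

It remains to verify \eqref{eq:testing} for the matrices $\Gamma_R$ that come from $\gamma_t$. We use resolvent test functions of the kind found in \cite{AAM}.

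\begin{proof}[Proof of Proposition \ref{prop:Carleson}]
Fix a unit vector $\xi$ and a cube $Q\in\dyadic$, with centre $x_Q$ and sidelength $\ell$. Take $\chi\in C_0^\infty(\R^n)$ supported in $2Q$, with $\chi=1$ on $Q$ and $|\chi|+\ell|\nabla\chi|\lesssim1$. Let
$$
v=\col{\chi\xi_\no}{\nabla g},\qquad g(x)=\chi(x)\,\xi_\ta(x-x_Q),
$$
where the matrix $\xi_\ta$ is applied to the vector $x-x_Q$. Then $v\in\mH^0$, $v=\xi$ on $Q$, and $\|v\|^2\lesssim w(Q)$.

For $\varepsilon\in(0,1]$, put $s=\varepsilon\ell$ and $f=R_s^Bv$. Then $f=v+Du$ with $u=-isBf$, so $f\in\mH^0$. By Lemma \ref{lem:resolvent}, uniformly in $\varepsilon$,
$$
\|f\|^2+\|Du\|^2+s^{-2}\|u\|^2\lesssim w(Q).
$$
Lemma \ref{lem:mean} gives $|E_Qf-\xi|=|E_QDu|\lesssim\varepsilon^\delta$. Fix $\varepsilon$, independent of $Q$ and $\xi$, so small that $|E_Qf-\xi|\le1/2$. Then $|(E_Qf,\xi)|\ge1/2$.

Since $\gamma_tE_t=Q_t^B-\Theta_t$ and $s\|DBf\|=\|Du\|$, Proposition \ref{prop:ppa} and \eqref{eq:Qbounds} yield
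$$
J_Q(f)\le\|f\|^2+\int_0^\ell\|\gamma_tE_tf\|^2\,\frac{dt}t
\lesssim\|f\|^2+\int_0^\ell\frac{t^2}{s^2}\|Du\|^2\,\frac{dt}t\lesssim\varepsilon^{-2}w(Q).
$$
Thus the restriction of $2f$ to $Q$ satisfies \eqref{eq:testing} with $K\lesssim1$, and Proposition \ref{prop:Tb} applies. This proves Proposition \ref{prop:Carleson}, and hence Theorem \ref{th:main}.
\end{proof}

\end{document}
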